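\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\LCS}{LCS}
\newcommand*{\E}{\mathsf{E}}
\newcommand*{\T}{\mathsf{T}}
\newcommand*{\B}{\mathsf{B}}
\newcommand*{\F}{\mathsf{F}}
\newcommand*{\Arr}{\mathcal{A}}

\title{Frogs, laps and common subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the longest common subsequence of a uniformly random word and the word
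formed by repeating $12\cdots kk\cdots 21$. Briggs, Parker, Schwieder and Wells
found the asymptotics of its expected length by solving the associated frog
dynamics of Bukh and Cox. We give a short proof of their theorem. The weighted
transitions of the dynamics can be cut up and reassembled into laps, in which
one frog circles the pond while the others sit still. This yields the stationary
distribution and the speeds of the frogs at once, with no auxiliary Markov chain.
\end{abstract}

\section{Introduction}

By a \emph{word} we mean a finite string of letters from a finite alphabet
$\Sigma$. For words $W$ and $W'$, let $\LCS(W,W')$ be the length of their
\emph{longest common subsequence}, that is, of a longest word which can be
obtained from each of them by deleting letters. Chv\'atal and Sankoff~\cite{CS}
showed that for two independent, uniformly random $n$-letter words, this length
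has mean $\gamma n+o(n)$. The constant $\gamma$ is notoriously hard to compute;
see Lueker~\cite{L} for bounds and Kiwi, Loebl and Matou\v{s}ek~\cite{KLM} for
large alphabets.

More can be said when one of the two words is periodic, a setting studied by
Matzinger, Lember and Durringer~\cite{MLD}. Let $W^{(n)}$ consist of the first
$\lfloor n\rfloor$ letters of $WWW\cdots$. Bukh and Cox~\cite{BC} expressed the
analogue of $\gamma$ for $W^{(n)}$ through the speeds of the particles in a
Markov chain, the \emph{frog dynamics}, and computed these speeds for
$W=12\cdots k$. Briggs, Parker, Schwieder and Wells~\cite{BPSW} then solved the
case $W=12\cdots kk\cdots 21$. To state their result, put
\[
    Z_m\eqdef\sum_{j\geq 0}\binom{2k-2j}{m-2j}\quad\text{for }0\leq m\leq 2k,
    \qquad Z_{-1}\eqdef 0.
\]

\begin{theorem}[Briggs--Parker--Schwieder--Wells~\cite{BPSW}]\label{main}
Let $k\geq 2$, $\Sigma\supseteq[k]$ and $\rho\geq 0$ be fixed, and let
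$m\in[2k]$ be the largest integer with
\begin{equation}\label{threshold}
    \frac{2k}{\abs\Sigma}
    \biggl(\frac{Z_{m-1}}{Z_m}-\frac{Z_{m-2}}{Z_{m-1}}\biggr)\leq\rho.
\end{equation}
Then
\[
    \Ex_{R\sim\Sigma^n}\LCS\bigl(R,(12\cdots kk\cdots 21)^{(\rho n)}\bigr)
    =\biggl(\Bigl(1-\frac m{2k}\Bigr)\rho+\frac{Z_{m-1}}{\abs\Sigma\,Z_m}\biggr)n
    -\tau\sqrt n+O(1),
\]
where $\tau=\tau(k,\abs\Sigma,\rho)$ is positive if \eqref{threshold} is an
equality and is zero otherwise. If no $m\in[2k]$ satisfies \eqref{threshold},
then the formula holds with $m=0$ and $\tau=0$.
\end{theorem}

The proof in \cite{BPSW} lifts the dynamics to a chain on \emph{hatted} frogs.
Most of the work goes into showing that the uniform distribution is stationary
for this chain. That step uses a second lift, to \emph{crowned} frogs, whose
states are defined by seven conditions and whose eight-rule transition map is
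shown by case analysis to be a bijection. Further bijections, built from this
one, then count the hops.

Our purpose is to prove Theorem~\ref{main} with neither lift. From \cite{BPSW}
we borrow the hats, which here serve only to define a weight, and the idea that
the hatless frog should move first. Our Lemma~\ref{identity} and the count in
Section~\ref{sec:routes} are weighted counterparts of the bijections in
\cite[Section~4]{BPSW}. There are two new points. First, the lemma can be checked
directly in a few lines. Second, the count that gives the speeds \emph{also
proves stationarity}, because it writes the flow of probability as a sum of
cycles. Such decompositions are a standard tool for Markov chains~\cite{K}; for
exclusion processes, see \cite{DC} and the tagged-particle cycles of \cite{FF}.
The only result that we assume is the general theorem of Bukh and Cox
(Theorem~\ref{bc}), which is also the starting point of \cite{BPSW}.

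Section~\ref{sec:prelim} recalls the frog dynamics and reduces it to a chain on
indistinguishable frogs. Section~\ref{sec:laps} contains the decomposition into
cycles. In Section~\ref{sec:speeds} we add up the weights and deduce
Theorem~\ref{main}.

\subsection{Notation}
We put $[n]\eqdef\{1,\dots,n\}$. The notation $x\sim\Omega$ means that $x$ is
uniform on the finite set $\Omega$, and $x\sim\pi$ means that $x$ has law $\pi$.
The sets $Q\cup\{x\}$ and $Q\setminus\{x\}$ are abbreviated to $Q+x$ and $Q-x$.

\section{Preliminaries}\label{sec:prelim}

Let $W\in\Sigma^\ell$. Place $\ell$ lily pads on a circle and label them
clockwise with the letters of $W$. A \emph{frog arrangement} puts one frog on
each pad, the frogs being ranked from $1$ (the nastiest) to $\ell$.
\emph{Poking} a letter $a\in\Sigma$ agitates every frog whose pad is labeled $a$.
Then, for as long as some frog is agitated, the nastiest agitated frog moves
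clockwise to the first pad which is empty or holds a less nasty frog. It calms
down there and agitates the occupant, if there is one.

Write $D_i(F,R)$ for the total distance traveled by frog $i$ when the letters of
a word $R$ are poked in turn, starting from the arrangement $F$. Call $W$
\emph{irreducible} if it is not a concatenation of two or more copies of one word.

\begin{theorem}[Bukh--Cox {\cite[Theorems 1, 2 and 10]{BC}}]\label{bc}
Let $W\in\Sigma^\ell$ be irreducible.
\begin{enumerate}
\item The speeds $s_i\eqdef\lim_{n\to\infty}\frac1n\Ex_{R\sim\Sigma^n}D_i(F,R)$
    exist, do not depend on $F$, and satisfy
    $s_1\leq\dots\leq s_\ell$.\footnote{The ordering comes from Theorem~10 of
    \cite{BC} (we use the arXiv numbering): if $F$ puts frog $i$ on the $i$th
    pad, then the numbers $i-1+D_i(F,R)$, called ledges there, increase with $i$.}
\item For each fixed $\rho\geq 0$,
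    \[
        \Ex_{R\sim\Sigma^n}\LCS(R,W^{(\rho n)})
        =\biggl(\rho-\frac1\ell\sum_{i:\,s_i\leq\rho}(\rho-s_i)\biggr)n
        -\tau\sqrt n+O(1),
    \]
    where $\tau=\tau(W,\Sigma,\rho)$ is positive if
    $\rho\in\{s_1,\dots,s_\ell\}$ and is zero otherwise.
\end{enumerate}
\end{theorem}

\subsection{Blind frogs and their leaps}

As in \cite{BC,BPSW}, we compute $s_1+\dots+s_m$ by recording only the set of
pads occupied by the $m$ nastiest frogs. Let $\Arr_m$ be the family of all
$m$-element sets of pads.

\begin{defn}[Leap]
For $Q\in\Arr_{m-1}$ and a pad $x\notin Q$, let $x^Q$ be the first pad clockwise
after $x$ which is not in $Q$, and let $d(Q,x)\in[\ell]$ be the number of steps
taken to reach it. The \emph{leap} $(Q,x)$ is a directed edge on $\Arr_m$ from
$Q+x$ to $Q+x^Q$, and its \emph{length} is $d(Q,x)$.
\end{defn}

A frog that keeps leaping while the frogs of $Q$ sit still visits each pad
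outside $Q$ and is back home after one lap of the pond. In other words:

\begin{observation}\label{lap}
For each $Q\in\Arr_{m-1}$, where $m\in[\ell]$, the leaps $(Q,x)$ with
$x\notin Q$ form a directed cycle of total length $\ell$. We call this cycle a
\emph{lap}.
\end{observation}

Given $S\in\Arr_m$ and $a\in\Sigma$, let $Q$ consist of the pads of $S$ which
are not labeled $a$, and define
\begin{equation}\label{blind}
    Sa\eqdef Q\cup\{x^Q:x\in S\setminus Q\},\qquad
    H(S,a)\eqdef\sum_{x\in S\setminus Q}d(Q,x).
\end{equation}
The \emph{$m$-blind-frog dynamics} is the Markov chain on $\Arr_m$ which moves
from $S$ to $Sa$ with $a\sim\Sigma$. The next proposition is the usual merging
of species (compare \cite{AM,BC,BPSW}).

\begin{proposition}\label{merge}
If $\pi$ is any stationary distribution of the $m$-blind-frog dynamics, then
\[
    s_1+\dots+s_m=\Ex_{S\sim\pi}\ \Ex_{a\sim\Sigma}H(S,a).
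\]
\end{proposition}
\begin{proof}
Frogs $m+1,\dots,\ell$ have no effect on the others, so remove them. Suppose
that the remaining frogs occupy $S$ when $a$ is poked, so that the calm ones
occupy the set $Q$ above. Follow the agitation that starts at
$x\in S\setminus Q$. At each pad of $Q$ the agitated frog meets one calm frog;
the nastier of the two stays, and the other carries on when its turn comes. At
$x^Q$ the agitated frog stops, since this pad is either empty or holds a poked
frog which has yet to move and is therefore less nasty. The arcs $(x,x^Q]$ are
disjoint, so these relays do not interfere with each other. Hence the frogs end
up on $Sa$ and travel a total distance of $H(S,a)$.

Now start from a random frog arrangement whose $m$ nastiest frogs occupy
$S\sim\pi$. By stationarity, their expected total distance after $n$ random pokes
is $n\Ex_{S\sim\pi}\Ex_{a\sim\Sigma}H(S,a)$. Divide by $n$ and let $n\to\infty$.
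\end{proof}

\subsection{Blind frogs for \texorpdfstring{$W=12\cdots kk\cdots 21$}{W=12...kk...21}}

From now on $W=12\cdots kk\cdots 21$ with $k\geq 2$, so $\ell=2k$. This word is
irreducible, since a repeated factor would begin with $12$ and end with $1$,
whereas $W$ has only two $1$'s.

Following \cite{BPSW}, fold the circle into two rows and $k$ columns, so that
column $a$ consists of the two pads labeled $a$. Frogs travel rightward along
the top row and leftward along the bottom row. A column is empty, has only a top
frog, has only a bottom frog, or is full:
\[
    \E=\begin{bmatrix}\circ\\ \circ\end{bmatrix},\qquad
    \T=\begin{bmatrix}\bullet\\ \circ\end{bmatrix},\qquad
    \B=\begin{bmatrix}\circ\\ \bullet\end{bmatrix},\qquad
    \F=\begin{bmatrix}\bullet\\ \bullet\end{bmatrix}.
\]
A \emph{block} is a word in these four symbols, possibly with no columns at all.
It is \emph{full} if it equals $\F^j$ for some $j\geq 0$. Thus $\Arr_m$ is the
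set of blocks with $k$ columns and $m$ frogs.

\section{Frogs...running laps!}\label{sec:laps}

For motivation, consider the simpler word $12\cdots k$. There, each poke that
moves a frog is a single leap, and each leap comes from exactly one poke. Apart
from the idle pokes, then, the state graph is a union of $\binom k{m-1}$ laps.
This shows both that the uniform distribution is stationary and that
$\sum_{S,a}H(S,a)=k\binom k{m-1}$, which gives the speeds found in \cite{BC}.

For our word a poke may launch two frogs, but the same argument goes through once
the states are weighted by the number of ways to hand out the hats of \cite{BPSW}.

\begin{defn}[Weight]
A \emph{hatting} of a block $V$ is a word obtained from $V$ by replacing each
$\F$ with $\T$ or $\B$, in which no $\B$ is immediately followed by a $\T$. The
\emph{weight} $w(V)$ is the number of hattings of $V$. We put
$w(\Arr_m)\eqdef\sum_{S\in\Arr_m}w(S)$.
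\end{defn}

A hatting records which frog in each non-empty column wears the hat. For example,
the hattings of $\F^j$ are the $j+1$ words $\T^i\B^{j-i}$, while $\B\F^j$ and
$\F^j\T$ have one hatting each. Any block without a $\B$ has positive weight, so
$w(\Arr_m)>0$ for $0\leq m\leq 2k$. Rotating the grid by $180^\circ$ reverses a
block and exchanges $\T$ with $\B$. This preserves both the weight and the
direction of travel.

\begin{theorem}\label{laps}
For each $m\in[2k]$, the distribution $\pi(S)=w(S)/w(\Arr_m)$ is stationary for
the $m$-blind-frog dynamics, and
\[
    \sum_{S\in\Arr_m}\sum_{a\in\Sigma}w(S)H(S,a)=2k\cdot w(\Arr_{m-1}).
\]
\end{theorem}

\subsection{Two identities for the weights}

The first identity is immediate from the definition: for all blocks $U$ and $V$,
\begin{equation}\label{split}
    w(U\F V)=w(U\T V)+w(U\B V).
\end{equation}
For the second, read the pads of $V$ clockwise from its top-left corner: the top
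row from left to right, then the bottom row from right to left. A frog of $V$ is
\emph{leading} if no vacant pad precedes it. Let $L(V)$ be the set of leading frogs.

\begin{lemma}\label{identity}
For all blocks $U$ and $V$,
\[
    w(U\E V)=w(U\B V)+\sum_{z\in L(V)}w\bigl(U\B(V-z)\bigr).
\]
\end{lemma}
\begin{proof}
Since only $\B\T$ is forbidden, the weight is multiplicative across any cut made
just before an $\E$ or a $\B$, or just after an $\E$ or a $\T$. Every term thus
has the factor $w(U)$, and it suffices to prove that
\begin{equation}\label{core}
    w(V)=w(\B V)+\sum_{z\in L(V)}w\bigl(\B(V-z)\bigr).
\end{equation}
Note that a block has weight zero if it has a $\B$ and a later $\T$ with no $\E$
between them. Write $V=\F^jY$ with $j$ as large as possible.

\textbf{Case 1:} $Y=\T Y'$. The left side is $w(Y')$. The frog in this $\T$ is
leading, and removing it gives the term $w(\B\F^j\E Y')=w(Y')$. In every other
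term on the right, this $\T$ survives with no $\E$ before it, so the term is zero.

\textbf{Case 2:} $Y$ has no columns, or begins with $\E$ or $\B$. The left side
is $(j+1)w(Y)$, and $w(\B V)=w(Y)$. The top row has exactly $j$ leading frogs,
each giving a term $w(\B\F^i\B\F^{j-1-i}Y)=w(Y)$. The bottom row has leading
frogs only if $V=\F^j$, and these give terms $w(\B\F^i\T\F^{j-1-i})=0$.
\end{proof}

\subsection{The pokes reassemble into laps}\label{sec:routes}

\begin{proof}[Proof of Theorem~\ref{laps}]
To each pair $(S,a)\in\Arr_m\times\Sigma$ we assign one or two \emph{routes},
with weights adding up to $w(S)$. Each route is a sequence of leaps which leads
from $S$ to $Sa$ and has total length $H(S,a)$.

If the poke hits no frog, the route has no leaps. If it hits one frog, the route
is the single leap given by \eqref{blind}. In both cases its weight is $w(S)$.
Otherwise $S=U\F V$, where the displayed $\F$ is column $a$. Call its top pad $x$
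and its bottom pad $y$:
\[
    \begin{array}{|c|c|c|}
        \multicolumn{1}{c}{U}&\multicolumn{1}{c}{}&\multicolumn{1}{c}{V}\\ \hline
        \quad\longrightarrow\quad & x & \quad\longrightarrow\quad\\ \hline
        \longleftarrow & y & \longleftarrow\\ \hline
    \end{array}
\]
Using \eqref{split}, we divide $w(S)$ between two routes.
\begin{itemize}
\item The \emph{top-first} route has weight $w(U\B V)$. The frog on $x$ leaps,
    and then, unless $V$ is full, the frog on $y$ leaps.
\item The \emph{bottom-first} route has weight $w(U\T V)$. The frog on $y$ leaps,
    and then, unless $U$ is full, the frog on $x$ leaps.
\end{itemize}
Rotation exchanges the two kinds, so we need only compare the first with
\eqref{blind}, where $Q=U\E V$. If $V$ is not full, the first frog lands on
$x^Q$, inside $V$. The second frog stops at $x$ at the latest, so it never enters
$V$, and it lands on $y^Q$. If $V$ is full, then $x^Q=y$, and the only leap
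passes over $y$ and lands on $y^Q$. Either way the route ends at
$Q+x^Q+y^Q=Sa$ and has length $d(Q,x)+d(Q,y)=H(S,a)$.
\medskip

\textbf{Claim.} \emph{For every $Q\in\Arr_{m-1}$ and every pad $y\notin Q$, the
routes which use the leap $(Q,y)$ have total weight $w(Q)$.}

By rotation, we may assume that $y$ is the bottom pad of some column $a$. Only
routes for the letter $a$ leap from $y$, and none does so twice. Column $a$ of
$Q$ is either $\T$ or $\E$.

If $Q=U\T V$, then the leap starts from $U\F V$. It is used only by the
bottom-first route of $(U\F V,a)$, which has weight $w(U\T V)=w(Q)$.

If $Q=U\E V$, then the leap starts from $U\B V$. It is the whole route of
$(U\B V,a)$, which has weight $w(U\B V)$. Its only other uses are as the second
leap of a top-first route, say that of $(U\F V',a)$, which has weight
$w(U\B V')$. This happens exactly when filling the first vacant pad of $V'$
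produces $V$, that is, when $V'=V-z$ for some $z\in L(V)$. By
Lemma~\ref{identity}, these weights add up to $w(U\E V)=w(Q)$. The claim follows.
\medskip

Now let $f\colon\Arr_m\to\mathbb R$ be any function. Telescoping $f$ along each
route, and then applying the claim and Observation~\ref{lap}, we obtain
\[
    \sum_{S,a}w(S)\bigl(f(Sa)-f(S)\bigr)
    =\sum_{Q\in\Arr_{m-1}}w(Q)\sum_{x\notin Q}\bigl(f(Q+x^Q)-f(Q+x)\bigr)=0.
\]
Thus $\pi$ is stationary. Adding up lengths in the same way gives
\[
    \sum_{S,a}w(S)H(S,a)
    =\sum_{Q\in\Arr_{m-1}}w(Q)\sum_{x\notin Q}d(Q,x)
    =2k\cdot w(\Arr_{m-1}).\qedhere
\]
\end{proof}

\section{Computing the speeds}\label{sec:speeds}

It remains to find the total weights, and \eqref{core} does this as well.

\begin{lemma}\label{count}
For $0\leq m\leq 2k$, we have $w(\Arr_m)=Z_m$.
\end{lemma}
\begin{proof}
Let $\abs V$ be the number of frogs in $V$. Summing over all blocks $V$ with $r$
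columns, define
\[
    P_r\eqdef\sum_V w(V)\,t^{\abs V},\qquad
    G_r\eqdef\sum_V w(\B V)\,t^{\abs V}.
\]
Every $r$-column block other than $\F^r$ equals $V-z$ for exactly one pair
$(V,z)$ with $z\in L(V)$, since $z$ must be its first vacant pad. As
$w(\B\F^r)=1$, identity \eqref{core} gives $P_r=G_r+t(G_r-t^{2r})$, that is,
$(1+t)G_r=P_r+t^{2r+1}$. Sorting blocks by whether their first column is $\E$,
$\T$, $\B$ or $\F$, we then find
\[
    P_{r+1}=P_r+tP_r+tG_r+t^2(P_r+G_r)=(1+t)^2P_r+t^{2r+2}.
\]
Since $P_0=1$, it follows that $P_k=\sum_{j=0}^k t^{2j}(1+t)^{2k-2j}$, whose
coefficient of $t^m$ is $Z_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{merge}, Theorem~\ref{laps} and Lemma~\ref{count} give
\[
    s_1+\dots+s_m=\frac{2k}{\abs\Sigma}\cdot\frac{Z_{m-1}}{Z_m}
\]
for every $m\in[2k]$, and this holds trivially for $m=0$. Hence the left side of
\eqref{threshold} is $s_m$. Now take $m$ as in Theorem~\ref{main}. The speeds are
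non-decreasing, so $s_i\leq\rho$ exactly when $i\leq m$. The leading coefficient
in Theorem~\ref{bc} is therefore
\[
    \rho-\frac1{2k}\sum_{i=1}^m(\rho-s_i)
    =\Bigl(1-\frac m{2k}\Bigr)\rho+\frac{Z_{m-1}}{\abs\Sigma\,Z_m}.
\]
For the same reason, $\rho$ is one of the speeds if and only if $m\geq 1$ and
$\rho=s_m$, which is the stated condition for $\tau>0$.
\end{proof}

\end{document}
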